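\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the upper bounds on the Fourier sampling numbers of Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ belong to the unit ball of the Besov space $B^s_\infty(L_q)$ on the torus $\mathbb{T}^d$. Siegel proved that, when $s/d>1-1/p$, a suitable set of $n$ Fourier coefficients determines $f$ in $L_p$ as accurately as the best $n$ linear measurements, up to logarithmic factors. His proof rests on a deep comparison of the $L_1$ and $L_2$ norms on the span of a large set of characters, whose known proofs use majorizing measures or a multiscale mirror descent. We give a short and elementary proof of Siegel's theorem which includes a proof of the required comparison. The comparison follows from one greedy sequence of entropy minimizers and one union bound, which only asks a random set to meet each set in a given finite family. The frequencies that we sample do not depend on $s$, $p$ or $q$.\\\\
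\textbf{Keywords}: Fourier sampling numbers, Besov spaces, compressive sensing, entropy\\
\textbf{Mathematics Subject Classification}: 41A46, 42A05, 42A61, 46B09
\end{abstract}

\section{Introduction}
Suppose that we may observe $n$ Fourier coefficients of an unknown function. Which ones should we ask for, and how well do they determine the function? This question is a basic model of magnetic resonance imaging. Under classical smoothness assumptions it was answered, up to logarithmic factors, by Siegel \cite{siegel}.

To state his result we fix some notation. The torus $\mathbb{T}^d=(\mathbb{R}/2\pi\mathbb{Z})^d$ carries its uniform probability measure, functions are complex-valued, and $\hat f(\xi):=\int f(x)e^{-i\xi\cdot x}dx$ for $\xi\in\mathbb{Z}^d$. Given $s>0$ and $1\leq q\leq\infty$, choose an integer $r>s$ and put
\begin{equation}
    \|f\|_{B^s_\infty(L_q)}:=\|f\|_{L_q}+\sup_{y\neq 0}|y|^{-s}\|\Delta_y^rf\|_{L_q},
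    \qquad K^s_q:=\{f:~\|f\|_{B^s_\infty(L_q)}\leq 1\},
\end{equation}
where $\Delta_yf(x)=f(x+y)-f(x)$. Up to a factor of $2$, the smallest worst-case $L_p$-error with which the functions in $K^s_q$ can be recovered from $n$ Fourier coefficients is the \textit{Fourier sampling number}
\begin{equation}
    s_n^F(K^s_q)_{L_p}:=\inf_{S\subset\mathbb{Z}^d,~|S|\leq n}~\sup\{\|f\|_{L_p}:~f\in K^s_q~\text{and}~\hat f=0~\text{on}~S\}.
\end{equation}
Allowing arbitrary linear functionals in place of Fourier coefficients gives the Gelfand widths, whose asymptotics go back to Kashin \cite{kashin} (see \cite{lgm}, Chapter 14).

Our purpose is to give a simple proof of the main theorem of \cite{siegel}, in the following form. We write $\log$ for the logarithm to base $2$ and $\ln$ for the natural logarithm.

\begin{theorem}\label{main-theorem}
    Let $1\leq p,q\leq\infty$ and $s/d>1-1/p$, and put $L(n):=\log(n)\log(\log(n))$. There is a constant $C=C(s,p,q,d)$ such that for all $n\geq 4$,
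    \begin{equation}\label{main-bound}
        s_n^F(K^s_q)_{L_p}\leq C\begin{cases}
            n^{-s/d+(1/q-1/p)_+} & q\geq 2~\text{or}~p\leq q\\
            n^{-s/d}L(n)^{1-1/p} & 1\leq q<p\leq 2\\
            n^{-s/d+(1/2-1/p)}L(n)^{1/2} & 1\leq q<2<p.
        \end{cases}
    \end{equation}
\end{theorem}

Theorem 1 of \cite{siegel} is the same statement with the larger quantity $\log(n)\log(\log(n))^5$ in place of $L(n)$. The powers of $n$ in \eqref{main-bound} are those of the Gelfand widths. A separate lower bound in \cite{siegel}, which we do not revisit, shows that some logarithmic factor is necessary, for instance when $q=1$ and $p=2$.

Let us describe the frequencies which attain \eqref{main-bound}. We take a full cube of low frequencies, of side comparable to $n^{1/d}$, and we keep each frequency in the $j$-th dyadic shell around it independently with probability $2^{-dj}(j+1)^{-2}$. With probability at least $1-C(d)/n$, the resulting set works for all admissible $s$, $p$ and $q$ at once. This is a variant of the hierarchical scheme of \cite{siegel}. It needs no tuning parameter and no highest shell, so a single estimate covers all of the shells.

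Next, let us discuss earlier proofs. The difficulty in Theorem \ref{main-theorem} is to bound the $L_2$-norm of a trigonometric polynomial by its $L_1$-norm, given that its coefficients vanish on the sampled set. Inequalities of this type originate with Bourgain and Talagrand \cite{talagrand}. Siegel quotes one due to Gu\'edon, Mendelson, Pajor and Tomczak-Jaegermann (\cite{gmpt}, Theorem 3), which is proved using covering number estimates and majorizing measures. Recently Burstein, Iosevich and Krause \cite{bik3} found an elementary proof of a sharper inequality. Inserting it into Siegel's argument also gives the factor $L(n)$, so we claim no credit for this improvement. Their proof represents the polynomial by a probability measure, runs mirror descent through a geometric sequence of thresholds, and decodes approximate squares of the coefficients from the history of corrections. It then bounds a Rademacher process and symmetrizes. They use the same method for the restricted isometry property in \cite{bik2}, and a version with dyadic thresholds and a direct union bound for the $\Lambda(p)$ problem in \cite{bik1}.

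The arguments in \cite{gmpt,bik3,bik2,bik1} all estimate the sampled energy $\sum_{\xi\in S}|\hat h(\xi)|^2$ uniformly over a class of polynomials $h$. We never estimate this sum. We approximate $h$ by polynomials $g_0,g_1,\dots$, where $g_k$ is determined by $k$ rounded coefficients of $h$, and we require only that $S$ contain \textit{one} of the $kM$ frequencies at which $|\hat g_k|$ is largest, for a suitable $M$. If $\hat h$ vanishes on $S$, the triangle inequality then shows that
\begin{equation}\label{key-idea}
    \text{at most $kM$ coefficients of $h$ exceed $2t_k$ in modulus, where}~t_k:=\max_\xi|\hat h(\xi)-\hat g_k(\xi)|.
\end{equation}
Hence $\|h\|_{L_2}^2\leq 4M\sum_kt_k^2$, and this sum is controlled by a telescoping sum of entropies. No thresholds, step sizes, deviation bounds for empirical sums, chaining or symmetrization are needed. In exchange, we obtain no restricted isometry property, and our comparison involves the logarithm of the number of frequencies, whereas \cite{gmpt,bik3} have the logarithm of the number of samples. Neither point affects Theorem \ref{main-theorem}.

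Our contribution is this route through \eqref{key-idea}, and several of its ingredients are borrowed. The dyadic reduction is that of \cite{siegel}. From \cite{bik3,bik2,bik1} comes the principle that a single potential pays for the squared errors at all accuracies, while a union bound runs over finite descriptions. Bounding the entropy by Jensen's inequality, so as to work directly in $L_1$, also appears in \cite{bik3}. Counting short descriptions is the sample compression argument of learning theory \cite{lw}. Minimizing entropy subject to all the constraints collected so far is the `totally corrective' update of \cite{wlr} (see also \cite{longwu}), and minimizers of a uniformly convex functional over shrinking convex sets are used in \cite{gmpt} as well.

Section \ref{upper-section} contains the whole proof. Apart from textbook inequalities, it uses only the classical facts on trigonometric approximation recalled at its start. Section \ref{conclusion-section} contains some closing remarks.

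\section{Upper bounds}\label{upper-section}
For a finite set $B\subset\mathbb{Z}^d$, let $\mathcal{T}(B)$ be the span of $\{e^{i\xi\cdot x}:\xi\in B\}$, and for an integer $m\geq1$ let $Q_m:=\{\xi\in\mathbb{Z}^d:|\xi|_\infty\leq m\}$. Unless stated otherwise, constants $C$ depend only on $s,p,q$ and $d$.

We use the following classical facts (see \cite{dl,nikolskii}). The tensor product de la Vall\'ee Poussin operator $V_m$ is a Fourier multiplier whose symbol equals $1$ on $Q_m$ and vanishes outside $Q_{2m}$. Its norm on every $L_q$ is at most $3^d$, so Jackson's theorem gives
\begin{equation}\label{jackson}
    \|f-V_mf\|_{L_q}\leq Cm^{-s}\quad\text{for}~f\in K^s_q.
\end{equation}
For all $1\leq p,q\leq\infty$ we have the Nikolskii inequality (which is H\"older's inequality if $p\leq q$)
\begin{equation}\label{nikolskii-inequality}
    \|h\|_{L_p}\leq Cm^{d(1/q-1/p)_+}\|h\|_{L_q}\quad\text{for}~h\in\mathcal{T}(Q_m).
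\end{equation}
Finally, $K^s_q$ is bounded in $L_p$, because $s/d>1-1/p\geq(1/q-1/p)_+$.

By the last fact we may assume that $n\geq 4\cdot 5^d$. Let $m\geq 1$ be the largest integer with $4(5m)^d\leq n$, so that $m\eqsim n^{1/d}$. For $j\geq 0$ put
\begin{equation}\label{cubes}
    B_j:=Q_{2^{j+1}m},\qquad N_j:=|B_j|=(2^{j+2}m+1)^d\leq 2^{dj}n/4.
\end{equation}
Our sampling set $S$ will always contain $B_0$. Suppose that $f\in K^s_q$ and $\hat f=0$ on $S$, and let $f_j:=V_{2^jm}f-V_{2^{j-1}m}f$ for $j\geq 1$. Since $V_mf=0$, the bound \eqref{jackson} shows that $f=\sum_{j\geq 1}f_j$ in $L_q$. Hence $|f|\leq\sum_j|f_j|$ almost everywhere and $\|f\|_{L_p}\leq\sum_j\|f_j\|_{L_p}$. Moreover,
\begin{equation}\label{pieces}
    f_j\in\mathcal{T}(B_j),\qquad \hat f_j=0~\text{on}~S,\qquad \|f_j\|_{L_1}\leq\|f_j\|_{L_q}\leq C(2^jm)^{-s}.
\end{equation}

\subsection{The linear regime: $q\geq 2$ or $p\leq q$}
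Here it is enough to take $S=B_0$. By \eqref{nikolskii-inequality} and \eqref{pieces},
\begin{equation}
    \|f\|_{L_p}\leq C\sum_{j\geq 1}(2^jm)^{-s+d(1/q-1/p)_+}\leq Cn^{-s/d+(1/q-1/p)_+},
\end{equation}
which is the first case of \eqref{main-bound}.

\subsection{The non-linear regime: $q<2$ and $p>q$}
The other two cases depend on the following comparison of norms, which we prove in Section \ref{comparison-section}.

\begin{proposition}\label{comparison-proposition}
    Let $B\subset\mathbb{Z}^d$ have $N\geq 2$ elements, let $0<\delta\leq 1$, and put $M:=\lceil 4\ln(N)/\delta\rceil$. Let the random set $S$ contain each element of $B$ independently, with probability at least $\delta$. Then with probability at least $1-1/(N-1)$,
    \begin{equation}\label{comparison}
        \|h\|_{L_2}^2\leq CM\ln(M)\|h\|_{L_1}^2\quad\text{for all $h\in\mathcal{T}(B)$ with $\hat h=0$ on $S$,}
    \end{equation}
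    where $C$ is an absolute constant.
\end{proposition}

Let us first deduce Theorem \ref{main-theorem}. Put $\delta_j:=2^{-dj}(j+1)^{-2}$. Let $S$ contain $B_0$ and, independently, each $\xi\in B_j\setminus B_{j-1}$ with probability $\delta_j$, for $j\geq1$. By \eqref{cubes},
\begin{equation}
    \operatorname{Var}|S|\leq\mathbb{E}|S|\leq\sum_{j\geq 0}\delta_jN_j\leq n/2,
\end{equation}
so Chebyshev's inequality shows that $|S|>n$ with probability at most $2/n$. Every element of $B_j$ is chosen with probability at least $\delta_j$, so Proposition \ref{comparison-proposition} applies to each pair $(B_j,\delta_j)$. The probability that its conclusion fails for some $j\geq 1$ is at most $\sum_{j\geq 1}(N_j-1)^{-1}\leq m^{-d}/4$. Since $2/n+m^{-d}/4<1$, we may fix a set $S$ with $|S|\leq n$ for which \eqref{comparison} holds on every $B_j$, $j\geq 1$.

For the pair $(B_j,\delta_j)$ we have $M\leq C2^{dj}j^3\log(n)$, and so $\ln(M)\leq Cj\log(\log(n))$. Thus \eqref{pieces} and \eqref{comparison} give
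\begin{equation}
    \|f_j\|_{L_2}\leq Cj^22^{dj/2}L(n)^{1/2}(2^jm)^{-s}.
\end{equation}
If $p\leq 2$ we combine this with \eqref{pieces} and H\"older's inequality $\|f_j\|_{L_p}\leq\|f_j\|_{L_1}^{2/p-1}\|f_j\|_{L_2}^{2-2/p}$. If $p>2$ we apply \eqref{nikolskii-inequality} with $2$ in place of $q$. The result is
\begin{equation}
    \|f_j\|_{L_p}\leq Cj^22^{-j(s-d(1-1/p))}\begin{cases}
        m^{-s}L(n)^{1-1/p} & p\leq 2\\
        m^{-s+d(1/2-1/p)}L(n)^{1/2} & p>2.
    \end{cases}
\end{equation}
Since $s>d(1-1/p)$ and $m\eqsim n^{1/d}$, summing over $j$ gives the last two cases of \eqref{main-bound}.

\subsection{Comparison of the $L_1$ and $L_2$ norms}\label{comparison-section}
It remains to prove Proposition \ref{comparison-proposition}. On the compact convex set $U:=\{g\in\mathcal{T}(B):\|g\|_{L_1}\leq 1\}$ consider the entropy
\begin{equation}
    H(g):=\int|g|\ln(1+|g|).
\end{equation}
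We need the following variant of Pinsker's inequality, which we verify at the end of the section.

\begin{lemma}\label{pinsker-lemma}
    If $g$ minimizes $H$ on a convex set $A\subset U$, then $\|u-g\|_{L_1}^2\leq 4(H(u)-H(g))$ for all $u\in A$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{comparison-proposition}]
    \textit{The union bound.} Cover the closed unit disc in $\mathbb{C}$ by $N^2$ closed squares of side $2/N$, and hence of diameter less than $3/N$. A \textit{constraint} is a condition $\hat g(\xi)\in R$, where $\xi\in B$ and $R$ is one of these squares. There are $N^{3k}$ lists of $k$ constraints. For each list which can be satisfied in $U$, fix a minimizer $g$ of $H$ on the compact convex set of elements of $U$ which satisfy it. If the length $k$ of the list obeys $0<kM<N$, fix also a set of $kM$ frequencies in $B$ at which $|\hat g|$ is largest, and call it the \textit{peak set} of the list. None of these choices depends on $S$. The probability that $S$ is disjoint from some peak set is therefore at most
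    \begin{equation}
        \sum_{k\geq 1}N^{3k}e^{-\delta kM}\leq\sum_{k\geq 1}N^{-k}=\frac{1}{N-1}.
    \end{equation}
    From now on we assume that $S$ meets every peak set. Let $h\in\mathcal{T}(B)$ satisfy $\hat h=0$ on $S$. By homogeneity we may assume that $\|h\|_{L_1}=1$, so that $h\in U$ and $|\hat h|\leq 1$.

    \medskip
    \textit{The greedy sequence.} We build a list of constraints satisfied by $h$, and write $g_k$ for the minimizer attached to its first $k$ entries. Thus $g_0=0$, and $H(g_k)\leq H(h)$ for all $k$. Given $g_k$, choose a frequency $\xi_k\in B$ which attains
    \begin{equation}
        t_k:=\max_{\xi\in B}|\hat h(\xi)-\hat g_k(\xi)|,
    \end{equation}
    choose a square $R$ containing $\hat h(\xi_k)$, and append the constraint $\hat g(\xi_k)\in R$. Both $\hat h(\xi_k)$ and $\hat g_{k+1}(\xi_k)$ lie in $R$, so
    \begin{equation}
        t_k\leq|\hat g_{k+1}(\xi_k)-\hat g_k(\xi_k)|+3/N\leq\|g_{k+1}-g_k\|_{L_1}+3/N.
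    \end{equation}
    Since $g_{k+1}$ satisfies the first $k$ constraints, Lemma \ref{pinsker-lemma} gives $t_k^2\leq 8(H(g_{k+1})-H(g_k))+18/N^2$. Summing over $k$, we obtain
    \begin{equation}\label{telescope}
        \sum_{k=0}^{N-1}t_k^2\leq 8H(h)+18/N\leq 9(1+H(h)).
    \end{equation}

    \medskip
    \textit{The coefficients of $h$.} Let $a_1\geq\dots\geq a_N$ be the numbers $|\hat h(\xi)|$, $\xi\in B$, in decreasing order. We claim that
    \begin{equation}\label{rearrangement}
        a_{kM+1}\leq 2t_k\quad\text{whenever}~0\leq kM<N.
    \end{equation}
    For $k=0$ this holds because $a_1=t_0$. For $k\geq 1$, the peak set of the first $k$ constraints contains some $\eta\in S$, and $|\hat g_k(\eta)|\leq t_k$ because $\hat h(\eta)=0$. Every $\xi\in B$ outside this set of $kM$ frequencies therefore satisfies
    \begin{equation}
        |\hat h(\xi)|\leq|\hat g_k(\xi)|+t_k\leq|\hat g_k(\eta)|+t_k\leq 2t_k,
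    \end{equation}
    which proves \eqref{rearrangement}. Grouping the $a_i$ into consecutive blocks of $M$, we deduce from Parseval's identity and \eqref{telescope} that
    \begin{equation}\label{energy}
        X:=\|h\|_{L_2}^2=\sum_{i=1}^Na_i^2\leq M\sum_{0\leq k<N/M}(2t_k)^2\leq 36M(1+H(h)).
    \end{equation}
    Finally, we apply Jensen's inequality for the probability measure $|h|dx$, followed by $1+\ln(y)\leq y$, to get
    \begin{equation}
        1+H(h)\leq 1+\ln(1+X)\leq\ln(72M)+\frac{1+X}{72M}.
    \end{equation}
    Substituting this into \eqref{energy} yields $X\leq 72M\ln(72M)+1$. As $M\geq 3$, this proves \eqref{comparison}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pinsker-lemma}]
    At a point with $|z|=\rho>0$, the Hessian of the function $|z|\ln(1+|z|)$ on $\mathbb{C}=\mathbb{R}^2$ has the radial and tangential eigenvalues
    \begin{equation}
        \frac{1}{1+\rho}+\frac{1}{(1+\rho)^2}\qquad\text{and}\qquad\frac{1}{1+\rho}+\frac{\ln(1+\rho)}{\rho}.
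    \end{equation}
    Both are at least $1/(1+\rho)$. As $\rho\to 0$ both tend to $2$ and the gradient tends to $0$, so the function is $C^2$ on the whole plane. Put $v:=u-g$ and $\varphi(t):=H(g+tv)$. For $0\leq t\leq 1$ we have $g+tv\in A\subset U$, and the Cauchy--Schwarz inequality gives
    \begin{equation}
        \varphi''(t)\geq\int\frac{|v|^2}{1+|g+tv|}\geq\frac{\|v\|_{L_1}^2}{1+\|g+tv\|_{L_1}}\geq\frac12\|v\|_{L_1}^2.
    \end{equation}
    Since $g$ is a minimizer, $\varphi'(0)\geq 0$. By Taylor's theorem, $H(u)-H(g)=\varphi(1)-\varphi(0)\geq\frac14\|v\|_{L_1}^2$.
\end{proof}

This completes the proof of Theorem \ref{main-theorem}.

\section{Conclusion}\label{conclusion-section}
We have proved Siegel's upper bounds on the Fourier sampling numbers of Besov spaces without quoting any result from compressive sensing or the theory of empirical processes. Apart from its size and the low frequencies that it contains, the only property of the sampling set that we used is that it meets every peak set.

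The exact logarithmic factor is not determined by this argument. For $q=1$ and $p=2$, the quantity $n^{s/d}s_n^F(K^s_1)_{L_2}$ is at most a multiple of $\sqrt{\log(n)\log(\log(n))}$ by Theorem \ref{main-theorem}, while the lower bound in \cite{siegel} is a multiple of $\log(n)^{\gamma}$ with $\gamma\approx 0.151$. It would be interesting to close this gap, and to find explicit sets of frequencies which attain \eqref{main-bound}.

\begin{thebibliography}{99}

\bibitem{bik3}
W.~Burstein, A.~Iosevich, and B.~Krause, \emph{A hierarchical online-compression approach to proportional subsets of bounded orthonormal systems}, arXiv:2610.39025 (2026).

\bibitem{bik1}
W.~Burstein, A.~Iosevich, and B.~Krause, \emph{Bourgain's $\Lambda(p)$ selection theorem: a greedy proof with polynomial failure bounds}, arXiv:2609.12566 (2026).

\bibitem{bik2}
W.~Burstein, A.~Iosevich, and B.~Krause, \emph{Fourier ratio and restricted isometry via entropic descent}, arXiv:2609.22568 (2026).

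\bibitem{dl}
R.~A. DeVore and G.~G. Lorentz, \emph{Constructive approximation}, Springer, 1993.

\bibitem{gmpt}
O.~Gu\'edon, S.~Mendelson, A.~Pajor, and N.~Tomczak-Jaegermann, \emph{Majorizing measures and proportional subsets of bounded orthonormal systems}, Rev. Mat. Iberoam. \textbf{24} (2008), no.~3, 1075--1095.

\bibitem{kashin}
B.~S. Kashin, \emph{The widths of certain finite-dimensional sets and classes of smooth functions}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{41} (1977), no.~2, 334--351.

\bibitem{lw}
N.~Littlestone and M.~K. Warmuth, \emph{Relating data compression and learnability}, manuscript, University of California, Santa Cruz, 1986.

\bibitem{longwu}
P.~M. Long and X.~Wu, \emph{Mistake bounds for maximum entropy discrimination}, Advances in Neural Information Processing Systems \textbf{17} (2004).

\bibitem{lgm}
G.~G. Lorentz, M.~von Golitschek, and Y.~Makovoz, \emph{Constructive approximation: advanced problems}, Springer, 1996.

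\bibitem{nikolskii}
S.~M. Nikol'skii, \emph{Approximation of functions of several variables and imbedding theorems}, Springer, 1975.

\bibitem{siegel}
J.~W. Siegel, \emph{Nearly optimal bounds on the Fourier sampling numbers of Besov spaces}, arXiv:2508.13991 (2025).

\bibitem{talagrand}
M.~Talagrand, \emph{Selecting a proportion of characters}, Israel J. Math. \textbf{108} (1998), 173--191.

\bibitem{wlr}
M.~K. Warmuth, J.~Liao, and G.~R\"atsch, \emph{Totally corrective boosting algorithms that maximize the margin}, Proceedings of the 23rd International Conference on Machine Learning, 2006.

\end{thebibliography}
\end{document}
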